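\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,url}
\usepackage[top=1.1in, bottom=1.1in, left=1.4in, right=1.4in]{geometry}

\newcommand{\col}{\colon}
\newcommand{\dd}{\partial}
\newcommand{\fk}{{\mathsf k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\Rg}{R^{\mathsf g}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Po}{\operatorname{P}}

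\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem}{Theorem}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{bfchunk}[1]{\begin{chunk}\textit{#1}}{\end{chunk}}

\numberwithin{equation}{theorem}

\begin{document}
\title[Good Koszul rings]{Good Koszul rings\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D07. Secondary 13D02, 16S37, 17B35}

\begin{abstract}
A local ring is called good if one polynomial clears the denominators of the Poincar\'e series of all its finitely generated modules. Let $R$ be a Koszul local ring whose residue field $\fk$ has positive characteristic. We show that $R$ is good if and only if it is a generalized Golod ring, if and only if it is absolutely Koszul, if and only if $\Ext_R(\fk,\fk)$ is coherent. Over every field we also construct an absolutely Koszul algebra that is not the image of a complete intersection under a Golod homomorphism.
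\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative Noetherian local ring with maximal ideal $\fm$ and residue field $\fk$. The {\it Poincar\'e series} of a finite (that is, finitely generated) $R$-module $M$ is
$$
\Po^R_M(t)=\sum_{i=0}^\infty \rank_\fk\left(\Ext^i_R(M,\fk)\right)t^i\,.
$$
In the terminology of Roos \cite{Ro}, the ring $R$ is {\it good} if some nonzero $d(t)\in\mathbb Z[t]$ satisfies $d(t)\cdot\Po^R_M(t)\in\mathbb Z[t]$ for all finite $M$.

Sj\"odin \cite{Sj2} proved that Gorenstein rings with $\fm^3=0$ are good, and Menning and \c Sega \cite{MS} extended his theorem to the (co)homology of pairs of modules. Their proof relies on the fact that these rings are {\it absolutely Koszul}: every finite module has a syzygy that is a Koszul module, see \cite{HI}, \cite{IR}. They conclude by observing that the good rings known to them are all images of complete intersections under Golod homomorphisms. This raises the converse problem: does the existence of a common denominator force a structure of this kind?

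The relevant structure is expressed through the homotopy Lie algebra $\pi(R)$, whose enveloping algebra is $\Ext_R(\fk,\fk)$. If $R$ is a Golod image of a complete intersection, then $\pi^{>2}(R)$ is a free Lie algebra. One says that $R$ is {\it generalized Golod} if $\pi^{>n}(R)$ is free for some $n$, and Avramov \cite{Av94} proved that such rings are good. In the other direction there are examples of rings that are not good, among them the Koszul algebras of \cite{Ro}, but we know of no general converse to Avramov's theorem in the literature. We prove one for Koszul rings.

\begin{MainTheorem}
Let $(R,\fm,\fk)$ be a Koszul local ring with $\chr\fk>0$. The following are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $R$ is good;
\item $R$ is absolutely Koszul;
\item the graded algebra $\Ext_R(\fk,\fk)$ is coherent;
\item $R$ is generalized Golod.
\end{enumerate}
\end{MainTheorem}

The implications $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ hold in every characteristic and rest on known arguments; compare \cite{BR}, \cite{Av94}, \cite{HI}, and see \cite{MZ}, \cite{Ge}, \cite{Bo} for the relation between linearity defect and finiteness properties of the Koszul dual. The new implication is $(1)\Rightarrow(4)$. Theorem \ref{general} extends it to local rings whose Ext algebra satisfies a finiteness condition that is itself necessary for (4). We do not know whether it holds when $\chr\fk=0$.

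The theorem shows that the Hilbert series $H_R(t)$ alone can rule out a common denominator. If $R$ is as above and $H_R(t)$ has two zeros in the interval $(-1,0)$, then $R$ is not good. The same is true when $\fm^3=0\ne\fm$ and $\rank_\fk\fm^2\ge\rank_\fk(\fm/\fm^2)$; see Corollary \ref{numerical}.

Conca, Iyengar, Nguyen and R\"omer \cite{CINR} say that a Golod image of a complete intersection has the {\it Backelin--Roos property}, and they leave open whether all absolutely Koszul algebras have it. Our second result, Theorem \ref{example}, shows that they do not, so (4) cannot be strengthened in this way.

\begin{Theorem}
Over every field there exists a Koszul algebra with $\fm^3=0$ that is good and absolutely Koszul, but is not the image of a complete intersection under a Golod homomorphism.
\end{Theorem}

The key to the Main Theorem is a splitting result, Proposition \ref{split}. It says that the tensor product of a finitely generated module over an enveloping algebra with a suitable module of linear growth is the direct sum of a free module and a finitely generated one. When this operation is repeated, either it creates poles of unbounded order at $t=1$, or it lowers projective dimension at every step. The model for this argument is the use of Novikov rings in group theory by Kielak \cite{Ki} and Fisher \cite{Fi}, and in particular the theorem of Fisher, Linton and S\'anchez-Peralta \cite{FLS} that finitely generated coherent RFRS groups of dimension two are virtually free-by-cyclic. For incoherence of certain Lie algebras, see Kochloukova \cite{Ko}. None of these results is used below.

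Section 1 translates the problem into one about graded Lie algebras, which is solved in Section 2. The Main Theorem is deduced in Section 3, and the examples are constructed in Section 4.

\section{Preliminaries}

This section fixes notation and collects standard material. Lemma \ref{translate} is the only place where we use the hypothesis that a ring is good. Unadorned tensor products are taken over the field $\fk$, and tensor products of graded algebras follow the sign rule.

\begin{bfchunk}{Graded Lie algebras.}
\label{Lie}
A graded Lie algebra $\fh=\bigoplus_{i\ge1}\fh^i$ has components of finite rank over $\fk$, a bracket, and a square $y\mapsto y^{[2]}$ on elements of odd degree, subject to the axioms in \cite[\S10.1]{Av98}. Let $U=U(\fh)$ be its enveloping algebra. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the ordered monomials in a homogeneous basis of $\fh$, with no odd element repeated, form a basis of $U$. In particular, $U$ is free on either side over the enveloping algebra of any subalgebra.

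For $n\ge1$ we set
$$
U_n=U(\fh/\fh^{>n})\cong \fk\otimes_{U(\fh^{>n})}U\cong U\otimes_{U(\fh^{>n})}\fk\,.
$$
This algebra is Noetherian, and its Hilbert series is a finite product of factors $1+t^i$ and $(1-t^i)^{-1}$.

Let $x_1,\dots,x_r$ be a homogeneous basis of the even part of $\fh/\fh^{>n}$. If $\chr\fk=p>0$ and $q\ge n$ is a power of $p$, then $\ad(x_i^q)=(\ad x_i)^q$ vanishes on $\fh/\fh^{>n}$ for degree reasons. Therefore
\begin{equation}
\label{center}
\text{$U_n$ is free of finite rank over the central polynomial ring $Z=\fk[x_1^q,\dots,x_r^q]$.}
\end{equation}
For $n=2$ this holds in every characteristic, with $q=1$.
\end{bfchunk}

\begin{bfchunk}{Graded modules.}
Unless stated otherwise, a $U$-module $T$ is a graded left module, bounded below, with components of finite rank. We write $H_T(t)$ for its Hilbert series and set
$$
\delta_T(t)=H_T(t)/H_U(t)\,.
$$
Nakayama's lemma holds for such modules, minimal free resolutions exist, and projective modules are free. If $\Tor^U(\fk,T)$ has finite total rank, then $\delta_T(t)$ is a Laurent polynomial; if $T$ is free of finite rank, then $\delta_T(1)=\rank_UT$. The global dimension of $U$ equals the projective dimension of $\fk$. It is at most $1$ precisely when $U$ is a free algebra, that is, when $\fh$ is a free Lie algebra.

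We call $T$ {\it torsionless} if it is isomorphic to a submodule of a free module. The algebra $U$ is {\it coherent} if every finitely generated torsionless module is finitely presented. In that case the finitely presented modules are closed under kernels, cokernels and extensions.
\end{bfchunk}

The next argument goes back to Backelin and Roos \cite{BR}.

\begin{lemma}
\label{coherent}
If $\fh^{>n}$ is free for some $n$, then $U$ is coherent.
\end{lemma}

\begin{proof}
Let $T$ be finitely generated and torsionless, with minimal free resolution $C$. Over $U(\fh^{>n})$ the module $T$ is torsionless, hence free, so $\Tor_i^U(U_n,T)=0$ for $i>0$. Thus $U_n\otimes_UC$ is a minimal free resolution of a finitely generated module over the Noetherian algebra $U_n$, and each $C_i$ has finite rank.
\end{proof}

\begin{bfchunk}{The homotopy Lie algebra.}
\label{homotopy}
For a local ring $(R,\fm,\fk)$ we set $E=\Ext_R(\fk,\fk)$. One has $E=U(\pi)$ for a graded Lie algebra $\pi=\pi(R)$, which is contravariant for local homomorphisms inducing the identity on $\fk$; see \cite[\S10.2]{Av98}. In accordance with \ref{Lie} we write $E_n=U(\pi/\pi^{>n})$. Composition makes $\Ext_R(L,\fk)$ a left $E$-module for every complex $L$ with finite total homology.

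If $R$ is a complete intersection, then $\pi^{>2}=0$, and if $\pi$ has finite rank, then $R$ is a complete intersection; see \cite[\S7.3]{Av98}. If $Q\to R$ is a surjective Golod homomorphism, then the kernel of $\pi(R)\to\pi(Q)$ is a free Lie algebra \cite{Av86}. Subalgebras of free Lie algebras are free, so $\pi^{>2}(R)$ is free when $Q$ is a complete intersection.
\end{bfchunk}

\begin{lemma}
\label{translate}
Let $R$ be a local ring.
\begin{enumerate}[\quad\rm(1)]
\item Assume $R$ is good, and let $U\subseteq E$ be a graded subalgebra over which $E$ is free as a right module. The series $\delta_T(t)$ of the finitely generated torsionless $U$-modules $T$ are then rational, with a common denominator.
\item If $E$ is coherent, then $\Ext_R(M,\fk)$ is a finitely presented $E$-module for every finite $R$-module $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $E$-module $E\otimes_UT$ is finitely generated and torsionless, and its Hilbert series is $\delta_T(t)H_E(t)$. We may therefore assume $U=E$. Then $T$ is the image of a homomorphism $\alpha\col F_1\to F_0$ of free $E$-modules of finite rank. Write $F_i=\Ext_R(K_i,\fk)$, where $K_i$ is a finite direct sum of shifts of $\fk$. By Yoneda's lemma, $\alpha$ is induced by a morphism $K_0\to K_1$ in the derived category of $R$. Complete it to a triangle $L\to K_0\to K_1\to$. The long exact sequence of $\Ext_R(-,\fk)$ gives
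$$
\sum_i\rank_\fk\left(\Ext^i_R(L,\fk)\right)t^i=H_{F_0}(t)+t^{-1}H_{F_1}(t)-(1+t^{-1})H_T(t)\,.
$$
Since $\HH(L)$ has finite length, the part in degrees $\ge s$ of a minimal free resolution of $L$ resolves a finite module $M$ when $s$ is large. The left-hand side thus differs from $t^s\Po^R_M(t)$ by a Laurent polynomial. If $d(t)$ is a common denominator for $R$, it follows that $(1+t)d(t)H_T(t)$ is a Laurent polynomial. It remains to divide by the fixed rational function $H_E(t)=\Po^R_\fk(t)$.

(2) The complexes $L$ for which $\Ext_R(L,\fk)$ is finitely presented form a triangulated subcategory containing $\fk$. It contains all complexes with homology of finite length, and hence the Koszul complex on a generating set of $\fm$ with coefficients in $M$. If $L'$ is the cone of multiplication by $x\in\fm$ on $L$, there is an exact sequence
$$
0\to\Ext^{*-1}_R(L,\fk)\to\Ext^*_R(L',\fk)\to\Ext^*_R(L,\fk)\to0\,.
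$$
If the middle term is finitely presented, then the outer terms are finitely generated, and so the right one is finitely presented. Now remove the generators of $\fm$ one at a time.
\end{proof}

\begin{bfchunk}{Koszul rings and modules.}
\label{Koszul}
Let $\Rg$ be the associated graded ring of $R$ with respect to $\fm$. For a finite $R$-module $M$, we write $H_M(t)$ for the Hilbert series of its associated graded module. A minimal free resolution $F$ of $M$ has a {\it linear part} $\lin F=\Rg\otimes(F/\fm F)$, whose matrices are those of $F$ read modulo $\fm^2$. Following \cite{HI}, the {\it linearity defect} of $M$ is $\sup\{i\mid\HH_i(\lin F)\ne0\}$, and $M$ is {\it Koszul} if $\lin F$ is acyclic. In that case
\begin{equation}
\label{KoszulP}
\Po^R_M(t)=H_M(-t)/H_R(-t)\,.
\end{equation}
The linearity defect of $M$ is finite if and only if some syzygy of $M$ is Koszul. The ring $R$ is {\it Koszul} if $\fk$ is a Koszul module; equivalently, $\Rg$ is a Koszul algebra.

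Let $x_1,\dots,x_e$ be a basis of $\fm/\fm^2$ and $\xi_1,\dots,\xi_e$ the dual basis of $E^1$, and let $(-)^*$ denote the graded $\fk$-dual. The differential of $\lin F$ has the form $\sum_lx_l\otimes\dd_l$. The transpose of $\dd_l$ is the connecting map $\Ext^{i-1}_R(M,\fk)\to\Ext^i_R(M,\fk)$ of the extension $\xi_l$, so it is left multiplication by $\xi_l$, up to a sign depending only on $i$. Hence $(\lin F)^*$ is, up to such signs, the complex
$$
\cK(N)=(\Rg)^*\otimes N\,,\qquad \lambda\otimes v\longmapsto\sum_{l=1}^ex_l\lambda\otimes\xi_lv\,,
$$
for $N=\Ext_R(M,\fk)$. We place $(\Rg_j)^*$ in homological and internal degree $j$.

Assume $R$ is Koszul. The case $M=\fk$ shows that $\cK(E)$ is a minimal free resolution of the right $E$-module $\fk$. Since $\cK(N)=\cK(E)\otimes_EN$, we obtain for every $M$ and $i$ an isomorphism
\begin{equation}
\label{duality}
\HH_i(\lin F)^*\cong\bigoplus_{j\ge0}\Tor_j^E\left(\fk,\Ext_R(M,\fk)\right)^{i+j}\,.
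\end{equation}
We also see that $E$ has finite global dimension when $R$ is Koszul and Artinian.
\end{bfchunk}

\begin{lemma}
\label{finite}
Let $R$ be a Koszul local ring and set $U=U(\pi^{>1})$.
\begin{enumerate}[\quad\rm(1)]
\item $\Tor^U(\fk,\fk)$ has finite total rank.
\item If $E$ is coherent, then $R$ is absolutely Koszul.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\Lambda=E_1$; this is the exterior algebra on $\xi_1,\dots,\xi_e$.

(1) We have $\Tor^U(\fk,\fk)\cong\Tor^E(\fk,\Lambda)=\HH(\cK(\Lambda))$. The complex $\cK(\Lambda)$ is the graded dual of the Koszul complex of $\Rg$ on $x_1,\dots,x_e$, whose homology has finite rank.

(2) Let $M$ be a finite $R$-module and set $N=\Ext_R(M,\fk)$. By Lemma \ref{translate}(2), $N$ has a resolution by free $E$-modules of finite rank, and these are also free of finite rank over $U$. In view of (1), the module $\Tor^E(\Lambda,N)\cong\Tor^U(\fk,N)$ has finite total rank, so it lies in internal degrees $\le c$ for some $c$. As $\Tor_a^\Lambda(\fk,\fk)$ is concentrated in degree $a$, the spectral sequence
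$$
\Tor_a^\Lambda\left(\fk,\Tor_b^E(\Lambda,N)\right)\Longrightarrow\Tor_{a+b}^E(\fk,N)
$$
shows that $\Tor^E_j(\fk,N)$ lies in degrees $\le j+c$. By \eqref{duality}, the linearity defect of $M$ is at most $c$.
\end{proof}

\section{Torsionless modules over enveloping algebras}

The goal of this section is Theorem \ref{LieThm}, the Lie algebra form of the Main Theorem. Most of the work goes into Proposition \ref{split} and the two lemmas before it. The lemmas hold in every characteristic and are used again in Section 4.

Throughout the section, $\fh$ is a nonzero graded Lie algebra such that $U=U(\fh)$ has finite global dimension.

\begin{bfchunk}{A filtration.}
\label{filtration}
Give weight $1$ to the odd elements of $\fh$ and weight $2$ to the even ones. Let $\Fil_jU$ be the span of the products of homogeneous elements of $\fh$ of total weight at most $j$, and let $\gr U$ be the associated graded algebra.

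Let $\fc$ be the graded Lie algebra that has the same underlying space as $\fh$ and the same brackets and squares of odd elements, but in which all even elements are central. The defining relations of $U(\fc)$ hold in $\gr U$, so there is a surjection $U(\fc)\to\gr U$. It is bijective, because the two algebras have the same Hilbert series. In particular, $\gr U$ is free over the central polynomial ring $P=\Sym(\fh^{\rm even})$.

The same construction applies to $U_n$, with $P$ replaced by the polynomial ring $P_n$ on the even part of $\fh/\fh^{>n}$. Each nonzero element of $P$ has nonzero image in $P_n$ for $n\gg0$.
\end{bfchunk}

The following lemma is in essence due to Aubry and Lemaire \cite{AL}. We give a proof valid in all characteristics.

\begin{lemma}
\label{division}
The even part of $\fh$ is nonzero. If $K$ is the field of fractions of $P$, then $D=K\otimes_P\gr U$ is a division ring.
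\end{lemma}

\begin{proof}
Since $D$ is a directed union of $K$-algebras of finite rank, for the second assertion it suffices to show that $\gr U$ is a domain. We may thus assume that $\fk$ is algebraically closed.

If $y\in\fh$ is nonzero and homogeneous of odd degree, then $y^{[2]}\ne0$. Otherwise $U$ would be free over $\fk[y]/(y^2)$, and $\fk$ would have finite projective dimension over this ring. This proves the first assertion.

Any two elements of $\gr U$ lie in a subalgebra $C=U(V\oplus W)$, where $V\oplus W$ is a graded subalgebra of $\fc$ of finite rank, with odd part $V$ and even part $W$. Grade $C$ by weight and set $v=\rank_\fk V$. For a basis $w_1,\dots,w_m$ of $W$, there are quadratic forms $q_j$ on $V$ such that
$$
y^2=q_1(y)w_1+\dots+q_m(y)w_m\qquad\text{for all $y\in V$}\,.
$$
If $y\ne0$, then $y^2\ne0$, as one sees from the component of $y$ of lowest degree in $\fh$. Thus the $q_j$ have no common zero other than $0$, and for a general basis of $W$ the forms $q_1,\dots,q_v$ are a regular sequence in $\Sym(V^*)$. The Artinian complete intersection $\Sym(V^*)/(q_1,\dots,q_v)$ is defined by quadrics, hence is Koszul, and by Sj\"odin \cite{Sj1} its Ext algebra is isomorphic to $C/(w_{v+1},\dots,w_m)$. The latter algebra therefore has finite global dimension, by \ref{Koszul}. So does $C$, since $w_{v+1},\dots,w_m$ is a central regular sequence.

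The algebra $C$ is free of rank $2^v$ over $\Sym(W)$. Each finitely generated graded $C$-module has a finite resolution by free modules of finite rank, so its rank over $\Sym(W)$ is a multiple of $2^v$. If $a\in C$ is nonzero and homogeneous, then $Ca$ has positive rank, hence rank $2^v$. The kernel of $C\to Ca$ is then torsion-free of rank $0$, so it is zero. It follows that $C$ is a domain.
\end{proof}

\begin{bfchunk}{Diagonal extension of scalars.}
\label{diagonal}
Let $\alpha\col U\to A$ be a homomorphism of graded algebras and let $X\ne0$ be a graded quotient algebra of some $U_n$. The formula
$$
\varphi(y)=\alpha(y)\otimes1+1\otimes y\qquad\text{for $y\in\fh$}
$$
defines a homomorphism of algebras $\varphi\col U\to A\otimes X$. Tensor products $(A\otimes X)\otimes_UT$ are always formed along $\varphi$. When $\alpha$ is the identity of $U$ we set
$$
T_X=(U\otimes X)\otimes_UT\,,
$$
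and we regard $T_X$ as a $U$-module through the subalgebra $U\otimes1$. This construction has the following properties:
\begin{enumerate}[\quad\rm(a)]
\item The functor $T\mapsto T_X$ is exact, it takes free modules to free modules, and $\delta_{T_X}(t)=\delta_T(t)H_X(t)$.
\item There is a natural isomorphism $\fk\otimes_UT_X\cong X\otimes_UT$.
\item As a module over $U(\fh^{>n})$, the module $T$ is a direct summand of $T_X$.
\end{enumerate}
Indeed, let $\{x_\lambda\}$ be a homogeneous basis of $X$ that contains $1$. For homogeneous $u\in U$, the product $(1\otimes x_\lambda)\varphi(u)$ equals $\pm u\otimes x_\lambda$ plus terms whose first factor has lower degree. Hence $\{1\otimes x_\lambda\}$ is a basis of $U\otimes X$ as a right $U$-module via $\varphi$. This gives (a), and (b) is clear. For $y\in\fh^{>n}$ we have $(y\otimes1)(1\otimes x_\lambda)=\pm(1\otimes x_\lambda)\varphi(y)$. Thus $U(\fh^{>n})$ preserves each summand $(1\otimes x_\lambda)\otimes T$ of $T_X$, and the summand with $x_\lambda=1$ is isomorphic to $T$. This gives (c).
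\end{bfchunk}

The next lemma selects a free part of a module that stays free after all these extensions of scalars. Its proof is a form of Gaussian elimination on leading terms, in the spirit of Cohn's embedding of enveloping algebras into division rings \cite{Co}.

\begin{lemma}
\label{pivot}
Let $T=F/N$, where $F$ is a free $U$-module with homogeneous basis $e_1,\dots,e_s$. After renumbering this basis, one can find integers $\rho$ and $n_0$, with $0\le\rho\le s$, and elements $v_1,\dots,v_\rho\in N$ for which the statements below hold. Here $B$ is the $\rho\times\rho$ matrix whose $i$th row lists the first $\rho$ coordinates of $v_i$, and $G=Ue_{\rho+1}\oplus\dots\oplus Ue_s$.
\begin{enumerate}[\quad\rm(1)]
\item Over $U$, and over $U_n$ for $n\ge n_0$, multiplication by $B$ is injective both on row vectors and on column vectors.
\item For $n\ge n_0$ and every homomorphism of graded algebras $U\to A$, the map
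$$(A\otimes U_n)\otimes_UG\to(A\otimes U_n)\otimes_UT$$
is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $F$ with $U^s$, filter it coordinatewise, and give $N$ the induced filtration. By Lemma \ref{division}, $K\otimes_P\gr N$ is a subspace of the left vector space $D^s$. Let $\rho$ be its dimension, and renumber the basis so that this subspace projects isomorphically onto the first $\rho$ coordinates. We have then:
\begin{equation}
\label{determined}
\text{An element of $\gr N$ whose first $\rho$ coordinates vanish is zero.}
\end{equation}
Clearing denominators and taking a homogeneous component for the weight grading, we find a nonzero $f\in P$, of some weight $a$, such that $fe_1,\dots,fe_\rho$ lie in the projection of $\gr N$ to $(\gr U)^\rho$. Choose a representative $u\in\Fil_aU$ of $f$, and elements $v_i\in\Fil_aN$ whose classes project to $fe_i$. The entries of $B-uI$ then lie in $\Fil_{a-1}U$. Choose $n_0$ such that $f$ has nonzero image in $P_n$ for all $n\ge n_0$.

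(1) On associated graded modules, multiplication by $B$ on either side induces multiplication by $f$. This is injective over $\gr U$ and over $\gr U_n$, by \ref{filtration}.

(2) Define an additive map $\theta\col F\to F$ by
$$
\theta(w)=uw-\sum_{i=1}^\rho w_iv_i\qquad\text{for $w=(w_1,\dots,w_s)$}\,.
$$
If $w\in\Fil_jN$, then $\theta(w)\in\Fil_{j+a}N$. Since $f$ is central in $\gr U$, the first $\rho$ coordinates of the class of $\theta(w)$ in $\gr_{j+a}N$ vanish. In view of \eqref{determined}, we get
\begin{equation}
\label{drop}
\theta(\Fil_jN)\subseteq\Fil_{j+a-1}N\,.
\end{equation}

Set $\cA=A\otimes U_n$ and $\Fil_j\cA=A\otimes\Fil_jU_n$. The map $\varphi\col U\to\cA$ of \ref{diagonal} preserves the filtrations. For $y\in\fh$ the term $\alpha(y)\otimes1$ has weight $0$, so the class of $\varphi(u)$ in $\gr_a\cA$ is $1\otimes f$. This is a central non-zero-divisor of $\gr\cA$. In particular, the map $\gamma(b)=\varphi(u)b-b\varphi(u)$ satisfies
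\begin{equation}
\label{drop2}
\gamma(\Fil_j\cA)\subseteq\Fil_{j+a-1}\cA\,.
\end{equation}
Define $\Theta\col\cA^s\to\cA^s$ by $\Theta(w)=\varphi(u)w-\sum_{i=1}^\rho w_i\varphi(v_i)$. We have $\Theta\varphi=\varphi\theta$ and $\Theta(bw)=b\Theta(w)+\gamma(b)w$. Therefore
$$
\Theta^l\big(b\,\varphi(w)\big)=\sum_{j=0}^l\binom lj\gamma^j(b)\,\varphi\big(\theta^{l-j}(w)\big)\qquad\text{for $b\in\cA$, $w\in N$ and $l\ge0$}\,.
$$
By \eqref{drop} and \eqref{drop2}, for each $g$ in the submodule $\cA\varphi(N)$ there is a constant $c$ with
$$
\Theta^l(g)\in\Fil_{c+l(a-1)}\cA^s\qquad\text{for all $l\ge0$}\,.
$$

Suppose that such an element $g$ is nonzero and that its first $\rho$ coordinates vanish. Then $\Theta^l(g)=\varphi(u)^lg$. Since $1\otimes f$ is a non-zero-divisor, this element is not in $\Fil_{la-1}\cA^s$, and we reach a contradiction for $l>c$. As $\cA\otimes_UT=\cA^s/\cA\varphi(N)$, this proves (2).
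\end{proof}

\begin{proposition}
\label{split}
Assume $\chr\fk>0$, and let $T_0,\dots,T_g$ be finitely generated $U$-modules. There exist a graded quotient algebra $X$ of some $U_n$, a central homogeneous element $z\in X$ of positive degree, and free $U$-modules $G_0,\dots,G_g$ of finite rank, such that the following hold:
\begin{enumerate}[\quad\rm(1)]
\item $X$ is free of finite positive rank over the polynomial ring $\fk[z]$.
\item $X\otimes_UT_i$ and $X\otimes_UG_i$ have the same rank over $\fk[z]$.
\item $(T_i)_X\cong(G_i)_X\oplus J_i$ for a finitely generated $U$-module $J_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{pivot} to each $T_i$. We obtain maps $G_i\to T_i$, with cokernels $T_i'$, and square matrices $B_i$. Choose $n$ at least as large as all the integers $n_0$, and such that $\fh/\fh^{>n}$ has nonzero even part. Let $Z\subseteq U_n$ be the polynomial ring of \eqref{center}; it has dimension $r\ge1$.

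The module $U_n\otimes_UT_i'$ is a quotient of the cokernel of $B_i$ acting on row vectors over $U_n$. By Lemma \ref{pivot}(1), this cokernel is a torsion $Z$-module. We can thus choose a nonzero homogeneous $z\in Z$ of positive degree that annihilates all the finitely generated graded $Z$-modules $U_n\otimes_UT_i'$. Extend it to a homogeneous system of parameters $z,z_2,\dots,z_r$ of $Z$ and set
$$
X=U_n/(z_2,\dots,z_r)\,.
$$
Since $Z$ is free of finite rank over $\fk[z,z_2,\dots,z_r]$, statement (1) holds.

We now fix $i$ and drop it from the notation. For $m\ge1$ let $A_m$ be the quotient of $U$ by the ideal $U^{\ge m}$ spanned by the elements of degree at least $m$. As $z$ has even degree, $1\otimes z$ is central in $A_m\otimes U_n$. Consider the map
$$
\big(A_m\otimes U_n[z^{-1}]\big)\otimes_UG\to\big(A_m\otimes U_n[z^{-1}]\big)\otimes_UT\,.
$$
It is a localization of the map in Lemma \ref{pivot}(2), so it is injective. Modulo the nilpotent ideal $A_m^{>0}\otimes U_n[z^{-1}]$ its cokernel becomes $U_n[z^{-1}]\otimes_UT'=0$, so it is also surjective. Factoring out $z_2,\dots,z_r$, we obtain isomorphisms
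\begin{equation}
\label{iso}
\big(G_X/U^{\ge m}G_X\big)[z^{-1}]\xrightarrow{\ \cong\ }\big(T_X/U^{\ge m}T_X\big)[z^{-1}]
\end{equation}
that are compatible as $m$ varies. The case $m=1$ gives (2).

Choose a degree-preserving $\fk$-linear retraction of $X[z^{-1}]$ onto $X$. The left-hand side of \eqref{iso} is a finite direct sum of shifts of $A_m\otimes X[z^{-1}]$, with $U$ acting on the first factor. Our choice therefore induces a $U$-linear retraction of this module onto $G_X/U^{\ge m}G_X$. Composing with the inverse of \eqref{iso}, we get compatible homomorphisms of $U$-modules
$$
T_X\to G_X/U^{\ge m}G_X\qquad\text{for $m\ge1$}\,,
$$
whose compositions with $G_X\to T_X$ are the canonical projections. In any fixed degree, $U^{\ge m}G_X$ vanishes for $m\gg0$. These maps thus define a $U$-linear left inverse of $G_X\to T_X$, and $T_X\cong G_X\oplus J$ with $J=(T')_X$.

Finally, $\fk\otimes_UJ\cong X\otimes_UT'$ is a finitely generated $\fk[z]$-module annihilated by $z$. It has finite rank over $\fk$, so $J$ is finitely generated by Nakayama's lemma.
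\end{proof}

\begin{theorem}
\label{LieThm}
Assume that $\chr\fk>0$ and that $\Tor^U(\fk,\fk)$ has finite total rank. The following are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item The series $\delta_T(t)$ of the finitely generated torsionless $U$-modules $T$ are rational, and the orders of their poles at $t=1$ are bounded.
\item $U$ is coherent.
\item $\fh^{>n}$ is free for some $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{coherent} gives $(3)\Rightarrow(2)$. If (2) holds, then the series in (1) are Laurent polynomials, since $U$ has finite global dimension. We assume (1) and prove (3).

\medskip
\noindent{\it Claim 1.} If the module $T=T_i$ in Proposition \ref{split} is torsionless, then so is $J=J_i$, the series $\delta_T(t)$ has no pole at $t=1$, and $\delta_T(1)=\rank_UG_i$.
\medskip

By \ref{diagonal}(a), the module $T_X$ is torsionless, hence so is its summand $J$. We also have
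\begin{equation}
\label{pole}
\delta_J(t)=\big(\delta_T(t)-\delta_{G_i}(t)\big)H_X(t)\,.
\end{equation}
Here $\delta_{G_i}(t)$ is a Laurent polynomial, and $H_X(t)$ has a simple pole at $t=1$ by Proposition \ref{split}(1). If $\delta_T(t)$ had a pole of order $m\ge1$ at $t=1$, then $\delta_J(t)$ would have one of order $m+1$. Applying the proposition to $J$, and continuing in this way, we would contradict (1). Thus no finitely generated torsionless module gives a pole at $t=1$. This applies to $J$ as well, so \eqref{pole} forces $\delta_T(1)=\delta_{G_i}(1)$, and the claim is proved.

\medskip
\noindent{\it Claim 2.} If $T$ is torsionless and $\Tor^U(\fk,T)$ has finite total rank, then $T$ is free over $U(\fh^{>n})$ for $n\gg0$.
\medskip

We use induction on the projective dimension $g$ of $T$. There is nothing to prove if $T$ is free, so assume $g\ge1$. Let
$$
C\col\quad 0\to C_g\to\dots\to C_1\to C_0\to0
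$$
be a minimal free resolution of $T$, and set $T_i=\Coker(C_{i+1}\to C_i)$ for $0\le i\le g$. These modules are finitely generated and torsionless, and $T_0=T$. Apply Proposition \ref{split} to all of them, and let $r$ now denote the rank of $X$ over $\fk[z]$. By Claim 1 and Proposition \ref{split}(2), the $\fk[z]$-module $X\otimes_UT_i$ has rank $r\delta_{T_i}(1)$.

For $0\le i<g$ there is an exact sequence of finitely generated $\fk[z]$-modules
$$
0\to\HH_{i+1}(X\otimes_UC)\to X\otimes_UT_{i+1}\to X\otimes_UC_i\to X\otimes_UT_i\to0\,.
$$
Since $\delta_{T_{i+1}}(t)+\delta_{T_i}(t)=\delta_{C_i}(t)$, the module on the left has rank
$$
r\big(\delta_{T_{i+1}}(1)-\delta_{C_i}(1)+\delta_{T_i}(1)\big)=0\,.
$$
Thus $\HH_j(X\otimes_UC)$ has finite rank over $\fk$ for all $j\ge1$. For $j=g$ it is a torsion submodule of the free $\fk[z]$-module $X\otimes_UC_g$, so it is zero.

By \ref{diagonal}(a) and (b), the complex $C_X$ is a free resolution of $T_X$ with $\fk\otimes_UC_X\cong X\otimes_UC$. As $(G_0)_X$ is free, we get
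$$
\Tor_j^U(\fk,J_0)\cong\Tor^U_j(\fk,T_X)\cong\HH_j(X\otimes_UC)\qquad\text{for $j\ge1$}\,.
$$
The module $J_0$ is finitely generated and torsionless. We have just shown that $\Tor^U(\fk,J_0)$ has finite total rank and that $J_0$ has projective dimension less than $g$. By induction, $J_0$ is free over $U(\fh^{>n})$ for $n\gg0$. The same is then true of $T_X$, and of its direct summand $T$, see \ref{diagonal}(c). This proves Claim 2.

\medskip
Apply Claim 2 to the augmentation ideal $U^{>0}$. For $n\gg0$ the sequence
$$
0\to U^{>0}\to U\to\fk\to0
$$
is a free resolution of $\fk$ over $U(\fh^{>n})$, hence $\fh^{>n}$ is free.
\end{proof}

\section{Proof of the main theorem}

We return to local rings, with the notation of \ref{homotopy}.

\begin{theorem}
\label{primary}
Let $(R,\fm,\fk)$ be a Koszul local ring, and consider the conditions:
\begin{enumerate}[\quad\rm(1)]
\item $R$ is good;
\item $R$ is absolutely Koszul;
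\item $E$ is coherent;
\item $R$ is generalized Golod.
\end{enumerate}
Then $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$. If $\chr\fk>0$, the four conditions are equivalent.
\end{theorem}

\begin{proof}
Lemma \ref{coherent} gives $(4)\Rightarrow(3)$, and Lemma \ref{finite}(2) gives $(3)\Rightarrow(2)$. If (2) holds and $e=\rank_\fk(\fm/\fm^2)$, then \eqref{KoszulP}, applied to a Koszul syzygy, shows that the polynomial $(1+t)^eH_R(-t)$ is a denominator for every Poincar\'e series.

Assume that $\chr\fk>0$ and that $R$ is good. Set $\fh=\pi^{>1}$; we may assume $\fh\ne0$. By Lemma \ref{finite}(1), Theorem \ref{LieThm} applies to $\fh$. Its condition (1) holds by Lemma \ref{translate}(1). Hence $\pi^{>n}=\fh^{>n}$ is free for some $n\ge1$.
\end{proof}

An obstruction to the Backelin--Roos property of the kind in part (2) below appears in \cite{CINR}. Here it becomes an obstruction to the existence of any common denominator.

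\begin{corollary}
\label{numerical}
Let $(R,\fm,\fk)$ be a Koszul local ring with $\chr\fk>0$.
\begin{enumerate}[\quad\rm(1)]
\item Let $S$ be a local ring with $S^{\mathsf g}\cong\Rg\otimes\fk'$ for a field extension $\fk\subseteq\fk'$. Then $R$ is good if and only if $S$ is good.
\item If $R$ is good and is not a complete intersection, then $H_R(t)$ has exactly one zero in the interval $(-1,0)$, and this zero is simple.
\item If $R$ is good and $\fm^3=0\ne\fm$, then $\rank_\fk\fm^2<\rank_\fk(\fm/\fm^2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The resolution $\cK(E)$ shows that $E$ is generated by $E^1=(\Rg_1)^*$, with relations $(\Rg_2)^*$. By the PBW theorem, $\pi$ is the Lie subalgebra of $E$ generated by $E^1$. The ring $S$ is Koszul as well, so $\pi(S)\cong\pi(R)\otimes\fk'$. Hence one of the two rings is generalized Golod if and only if the other one is.

(2) Choose $n$ such that $U(\pi^{>n})$ is a free algebra, and let $V(t)$ be the Hilbert series of its space of generators. By \eqref{KoszulP} and the PBW theorem,
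$$
1-V(t)=H_{E_n}(t)\,H_R(-t)\,.
$$
The right-hand side has no poles in the open unit disc, so $V(t)$ converges there. Its coefficients are non-negative integers. Their sum is at least $2$, possibly infinite, for otherwise $\pi$ has finite rank and $R$ is a complete intersection. Thus on $(0,1)$ the function $1-V(t)$ has negative derivative and changes sign, while $H_{E_n}(t)$ is positive.

(3) If $R$ is not a complete intersection, the proof of (2) gives $H_R(-1)\le0$. If it is one, then $H_R(t)=(1+t)^e$ with $e\ge1$, and the same inequality holds. It remains to note that $H_R(-1)=1-\rank_\fk(\fm/\fm^2)+\rank_\fk\fm^2$.
\end{proof}

The Koszul hypothesis enters the proof of $(1)\Rightarrow(4)$ only through Lemma \ref{finite}(1), and it can be relaxed as follows.

\begin{theorem}
\label{general}
For a local ring $(R,\fm,\fk)$ with $\chr\fk=p>0$, the following are equivalent:
\begin{enumerate}[\quad\rm(1)]
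\item $R$ is generalized Golod.
\item $E$ is coherent, and $U(\pi^{>n})$ has finite global dimension for some $n$.
\item $R$ is good, each $\Tor_i^E(\fk,\fk)$ has finite rank, and $U(\pi^{>n})$ has finite global dimension for some $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $E$ is coherent, then $\fk=\Ext_R(R,\fk)$ is finitely presented by Lemma \ref{translate}(2), so each $\Tor_i^E(\fk,\fk)$ has finite rank. Since generalized Golod rings are good \cite{Av94}, Lemma \ref{coherent} shows that (1) implies (2) and (3).

Assume (2) or (3). Let $x_1,\dots,x_r$ be a homogeneous basis of the even part of $\pi^{\le n}$, let $q\ge n$ be a power of $p$, and consider the subspace
$$
\fh=\pi^{>n}\oplus\fk x_1^q\oplus\dots\oplus\fk x_r^q
$$
of $E$. For $y\in\pi$ we have $[x_i^q,y]=(\ad x_i)^q(y)\in\pi^{>n}$, and therefore also $[x_i^q,x_j^q]=(\ad x_i)^{q-1}([x_i,x_j^q])\in\pi^{>n}$. Thus $\fh$ is a graded Lie algebra, and $\pi^{>n}$ is an ideal of $\fh$ whose quotient is abelian, even, and of rank $r$. It follows from the change of rings spectral sequence that $U=U(\fh)$ has finite global dimension.

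By the PBW theorem, $U$ is a subalgebra of $E$, over which $E$ is free of finite rank on either side. Restricting a minimal resolution of $\fk$ from $E$ to $U$, we see that $\Tor^U(\fk,\fk)$ has finite total rank. Let $T$ be a finitely generated torsionless $U$-module. Under (2), the spaces $\Tor_i^U(\fk,T)\cong\Tor_i^E(\fk,E\otimes_UT)$ have finite rank, so $\delta_T(t)$ is a Laurent polynomial. Under (3), Lemma \ref{translate}(1) applies. In both cases, if $\fh\ne0$, Theorem \ref{LieThm} shows that $\fh^{>l}$ is free for $l\gg0$. As $\fh^{>l}=\pi^{>l}$ for $l\gg0$, condition (1) holds.
\end{proof}

\section{Good rings without the Backelin--Roos property}

In this section $\fk$ is an arbitrary field. We use a polynomial identity to produce a matrix of linear forms that is singular over a prescribed algebra $U_n$, and Lemma \ref{pivot} to show that it is injective over $U_l$ for large $l$.

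\begin{theorem}
\label{example}
Let $n=2$, or let $n\ge2$ and $\chr\fk>0$. There exists a standard graded Koszul $\fk$-algebra $R$ with $\fm^3=0$ such that $R$ is generalized Golod and $\pi^{>n}(R)$ is not free.

In particular, $R$ is good and absolutely Koszul, and there is no surjective Golod homomorphism from a complete intersection to $R$.
\end{theorem}

Let $V$ be a vector space with basis $x_0,x_1,x_2$, and let $S=\fk\oplus V$ with $V^2=0$. Set $\fh=\pi(S)$. The algebra $U=U(\fh)=\Ext_S(\fk,\fk)$ is free on the dual basis $\xi_0,\xi_1,\xi_2$.

\begin{lemma}
\label{matrix}
For $n$ as in Theorem {\rm\ref{example}}, there exist $m\times m$ matrices $L_0,L_1,L_2$ over $\fk$ such that $L=\xi_0L_0+\xi_1L_1+\xi_2L_2$, acting on column vectors, has the following properties:
\begin{enumerate}[\quad\rm(1)]
\item The kernel of $L$ on $U_n^m$ contains a free right $U_n$-module of rank $1$.
\item $L$ is injective on $U^m$, and on $U_l^m$ for $l\gg0$.
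\end{enumerate}
Here the exponent $m$ denotes a direct sum of $m$ copies.
\end{lemma}

\begin{proof}
Let $Z\subseteq U_n$ be as in \eqref{center}, and let $Q$ be the algebra obtained from $U_n$ by inverting the nonzero elements of $Z$. It has finite rank $c$ over the field of fractions of $Z$. In the free algebra $\fk\langle y_1,y_2\rangle$ set
$$
h=\sum_\sigma\operatorname{sgn}(\sigma)\,(y_1y_2^{\sigma(0)})(y_1y_2^{\sigma(1)})\cdots(y_1y_2^{\sigma(c)})\,,
$$
where $\sigma$ runs through the permutations of $\{0,\dots,c\}$. The words in this sum are distinct, so $h\ne0$. An alternating multilinear function of $c+1$ arguments vanishes on $Q$, so $h$ vanishes on every pair of elements of $Q$. By Higman's linearization \cite{Hi}, which consists of bordering a matrix with identity blocks and applying elementary operations, there are matrices $L_0,L_1,L_2$ over $\fk$ and invertible matrices $Y,Y'$ over $\fk\langle y_1,y_2\rangle$, all of some size $m$, with
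\begin{equation}
\label{Higman}
L_0+y_1L_1+y_2L_2=Y\cdot\operatorname{diag}(h,1,\dots,1)\cdot Y'\,.
\end{equation}

(1) The element $\xi_0^2\in\fh^2$ is nonzero, so it is a non-zero-divisor in $U_n$ by \ref{filtration}. Hence $\xi_0$ is invertible in $Q$. Substituting $y_i=\xi_0^{-1}\xi_i$ in \eqref{Higman}, we see that the kernel of $L$ on $Q^m$ is a free right $Q$-module of rank $1$. A multiple of its generator by a nonzero element of $Z$ has entries in $U_n$, and this proves (1).

(2) For $b>\deg h$, the value of $h$ on two generic $b\times b$ matrices is nonzero. By Amitsur's theorem, every nonzero element of a ring of generic matrices has nonzero determinant; see \cite[\S3.2]{Row}. There exist thus a finite extension $\fk'$ of $\fk$ and matrices $\beta_1,\beta_2\in M_b(\fk')$ such that $h(\beta_1,\beta_2)$ is invertible. By \eqref{Higman}, so is $L_0+\beta_1L_1+\beta_2L_2$. Let $A=M_b(\fk')[\tau]$, with $\tau$ of degree $1$, and define $U\to A$ by
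$$
\xi_0\mapsto\tau\,,\qquad\xi_1\mapsto\beta_1\tau\,,\qquad\xi_2\mapsto\beta_2\tau\,.
$$

Apply Lemma \ref{pivot} to $T=F/N$, where $F$ is the free left module of row vectors of length $m$ and $N$ is generated by the rows of $L$. Set $\cA=A\otimes U_{n_0}$. The matrix $\varphi(L)$ has degree $1$ in $\tau$, and the coefficient of $\tau$ is invertible. It is therefore injective on row vectors over $\cA$, and the Hilbert series of $\cA\otimes_UT$ is $m(1-t)H_\cA(t)$. If $G\ne0$, then Lemma \ref{pivot}(2) gives a coefficientwise inequality
$$
H_\cA(t)\le m(1-t)H_\cA(t)\,.
$$
Both sides converge for $0<t<1$, and the inequality fails for $t$ close to $1$. Hence $G=0$. The rows of the matrix $B$ of Lemma \ref{pivot} then belong to $N$, so $B=B'L$ for some matrix $B'$ over $U$. Now (2) follows from Lemma \ref{pivot}(1).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{example}}]
Let $\widetilde L=\sum_i\xi_i\widetilde L_i$ be the block diagonal matrix formed by four copies of $L$. Define a graded $S$-module $W=W_0\oplus W_1$, with $W_0=W_1=\fk^{4m}$, by letting $x_i\col W_0\to W_1$ be the transpose of $\widetilde L_i$. Let $R$ be the trivial extension $S\ltimes W(-1)$, so that
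$$
R_0=\fk\,,\qquad R_1=V\oplus W_0\,,\qquad R_2=W_1\,.
$$

The minimal resolution $S\otimes V^{\otimes\bullet}$ of $\fk$ shows that $\Tor^S(W,\fk)$ is the sum of $W_0$ and of the kernels and cokernels of the maps
$$
W_0\otimes V^{\otimes j}\to W_1\otimes V^{\otimes(j-1)}\,,\qquad w\otimes v_1\otimes\dots\otimes v_j\mapsto v_1w\otimes v_2\otimes\dots\otimes v_j\,,
$$
for $j\ge1$. Their duals are the components of $\widetilde L\col W_1^*\otimes U\to W_0^*\otimes U$, which is injective by Lemma \ref{matrix}(2). The displayed maps are thus surjective, so $W$ is generated by $W_0$ and has a linear resolution over $S$. The graded form of Gulliksen's formula $\Po^R_\fk(t)=\Po^S_\fk(t)/(1-t\Po^S_W(t))$, see \cite{Gu}, now shows that $R$ is a standard graded Koszul algebra.

By \ref{Koszul}, the right $E$-module $\fk$ has the free resolution
$$
0\to W_1^*\otimes E\xrightarrow{\ \dd\ }(W_0^*\otimes E)\oplus(V^*\otimes E)\to E\to0\,,
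$$
and the first component of $\dd$ is $\widetilde L$. For every $l$ we have
$$
\Tor_2^{U(\pi^{>l})}(\fk,\fk)\cong\Tor_2^E(\fk,E_l)=\Ker(\dd\otimes_EE_l)\,,
$$
so $\pi^{>l}$ is free if and only if $\dd\otimes_EE_l$ is injective. Since $S$ is an algebra retract of $R$, the Lie algebra $\fh/\fh^{>l}$ is a retract of $\pi/\pi^{>l}$. In particular, $E_l$ is free over $U_l$.

For $l\gg0$, Lemma \ref{matrix}(2) shows that $\widetilde L$ is injective over $E_l$. Hence $R$ is generalized Golod. For $l=n$, Lemma \ref{matrix}(1) shows that the kernel of $\widetilde L$ over $E_n$ contains a free right module of rank $4$. As $E_n$ is Noetherian, this module does not embed into $V^*\otimes E_n$, which is free of rank $3$. Thus $\dd\otimes_EE_n$ is not injective, and $\pi^{>n}$ is not free.

It follows that $\pi^{>2}$ is not free either. The last assertion is now a consequence of Theorem \ref{primary} and \ref{homotopy}.
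\end{proof}

\begin{remark}
The proof of Theorem \ref{primary} uses the characteristic only through \eqref{center}, in order to cut $U_n$ down to an algebra $X$ that is finite over $\fk[z]$. In characteristic zero, $U_n$ need not be finite over its center, and we have no substitute for this step. It remains open whether a good Koszul ring of residue characteristic zero is generalized Golod, and whether the two finiteness conditions in Theorem \ref{general}(3) can be omitted.
\end{remark}

\end{document}
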